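\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Convergence of the nonlinear dynamics approach to Bogoliubov excitations of Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The time-dependent variational principle with coupled Gaussians turns the Gross-Pitaevskii equation into a finite dynamical system. Its Jacobian has been observed to reproduce the lowest Bogoliubov frequencies. We prove that it reproduces all of them, for an attractive condensate anywhere on its stable branch. With at most $N$ Gaussians in an axisymmetric trap, the error of each frequency is $O(\exp(-cN^{1/4}/\sqrt{\log N}))$. Corresponding rates hold for spherical and triaxial traps and with an additional $1/r$ attraction. Outside the fully symmetric sector there are no spurious eigenvalues. The proof shows that the ground state is a continuous positive mixture of Gaussians, and that widths optimized for this one state therefore become complete for every excitation.
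\end{abstract}

\section{Introduction}

Near zero temperature a dilute Bose gas in a harmonic trap obeys the Gross-Pitaevskii equation (GPE). In scaled units it is
\begin{equation}\label{GPE}
\ii\partial_t\Psi=(H_0-\kappa|\Psi|^2)\Psi,\qquad
H_0=-\Delta+\gamma_x^2x^2+\gamma_y^2y^2+\gamma_z^2z^2 ,
\end{equation}
where $\kappa=-8\pi a$ and $a$ is the scattering length. We consider attractive interactions, $\kappa>0$.

Instead of solving (\ref{GPE}) on a grid, one can write $\Psi$ as a sum of Gaussian wave packets \cite{Heller} and evolve their complex amplitudes and widths by the Dirac-Frenkel principle. Rau et al.\ \cite{Rau} developed this method for condensates. Stationary states become fixed points, and small oscillations are governed by the Jacobian.

Kreibich, Cartarius, Main and Wunner \cite{KCMW} compared the eigenvalues of this Jacobian with the Bogoliubov spectrum of an attractive condensate in an axisymmetric trap. With five Gaussians they found numerical agreement for the lowest modes of each angular momentum, and growing deviations for higher modes. Similar results were obtained for spherical traps and monopolar condensates \cite{KMW12} and for dipolar condensates \cite{KMW13}. The last paper recommends the method when only the lowest modes are wanted.

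To our knowledge there is no convergence theorem for this method. Error estimates for Bogoliubov spectra are available for prescribed linear bases \cite{LLXZ}. There are also classical completeness criteria for Gaussian bases \cite{Klahn}, and rates for the expansion of a given function \cite{Kutzelnigg,Braess}. Two obstacles prevent their use here. First, the widths are determined by the ground state alone, and nothing obviously makes them suitable for excitations. At $a=0$, for instance, a single Gaussian is already exact. Second, the Jacobian is not a Rayleigh-Ritz matrix. It contains a term from the curvature of the variational manifold, and linearized variational dynamics can produce spurious modes \cite{Haegeman,Hackl}.

Does the Jacobian nevertheless recover the whole Bogoliubov spectrum as Gaussians are added? Theorems~\ref{T1} and~\ref{T2} below show that it does, and give a rate.

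\section{Bogoliubov-de Gennes equations}

\subsection{Ground state and excitation spectrum}

We group together the coordinates with equal trap frequency. This gives $d$ blocks $\bm r_i\in\mathbb R^{n_i}$ with distinct frequencies $\gamma_i$, and we put $s_i=|\bm r_i|^2$. Thus $d=1,2,3$ for spherical, axisymmetric and triaxial traps. In the axisymmetric case $s=(\rho^2,z^2)$. We write
\[
g_A=\ee^{-A\cdot s},\qquad |A|=\textstyle\sum_iA_i,\qquad E_0=\sum_in_i\gamma_i .
\]
The ground state of $H_0$ is $g_{\gamma/2}$, with energy $E_0$. The $L^2$ norm is $\|\cdot\|$, and $X$ is the real Hilbert space with $\|f\|_X^2=\ip f{H_0f}$. It embeds into $L^6$, and compactly into $L^2$ and $L^4$.

The mean-field energy is $E(\phi)=\|\phi\|_X^2-\frac\kappa2\int\phi^4$. For normalized $\phi\in X$ let
\begin{gather*}
\mu_\phi=\ip\phi{(H_0-\kappa\phi^2)\phi},\qquad
L_-^\phi=H_0-\mu_\phi-\kappa\phi^2,\\
L_+^\phi=L_-^\phi-2\kappa\phi^2,\qquad R_\phi=L_-^\phi\phi .
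\end{gather*}
The derivative of $f\mapsto E(f/\|f\|)$ at $\phi$ is $2R_\phi$.

By the implicit function theorem, the oscillator ground state continues to a branch of normalized solutions $\psi$ of $R_\psi=0$ as long as $L_+^\psi$ is positive definite on $\psi^\perp$. Let $[0,\kappa_c)$ be the maximal such interval. This is the stable branch. We fix $0<\kappa<\kappa_c$ and write $\mu=\mu_\psi$, $L_\pm=L_\pm^\psi$. Positive constants $c,C,\theta$ may change from line to line. They may depend on the trap, on $\kappa$ and on the mode considered, but never on the number or the parameters of the Gaussians.

Since $L_-\ge L_+$ and $L_-\psi=0$, we have $L_-\ge0$. Testing with $g_{\gamma/2}$ gives $\mu<E_0$. For normalized $\phi=\psi+e$ we have $\ip\psi e=-\|e\|^2/2$. Therefore $E(\phi)-E(\psi)$ and $\ip{R_\phi}e$ both equal $\ip e{L_+e}+O(\|e\|_X^3)$. On a small closed ball $\mathcal B\subset X$ about $\psi$ it follows that
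\begin{equation}\label{local}
c\|e\|_X^2\le E(\phi)-E(\psi)\le C\|e\|_X^2,\qquad
\ip{R_\phi}{e}\ge c\|e\|_X^2 .
\end{equation}
The radius and the constants are uniform on compact subintervals of $[0,\kappa_c)$.

For the sum $u$ and the difference $w$ of the two usual Bogoliubov amplitudes, the Bogoliubov-de Gennes (BDG) equations are
\begin{equation}\label{BDG}
L_+u=\omega w,\qquad L_-w=\omega u .
\end{equation}
They separate into mutually orthogonal sectors $\mathcal S_P=\{Pf(s)\}$. Here $P$ is a product of real solid harmonics of the blocks, with degrees $l_i$, taken from an orthogonal system. For axial symmetry, $P$ is the real or imaginary part of $\rho^m\ee^{\ii m\varphi}z^p$, with $p=0,1$. We call $P=1$ the symmetric sector.

If $\omega\ne0$, then $u\perp\psi$. Replacing $w$ by its projection on $\psi^\perp$ gives the equivalent problem in which $L_\pm$ are compressed to $\psi^\perp$. There both operators are positive. The positive frequencies $\omega_1\le\omega_2\le\dots$ of a sector thus obey the principle of Thouless \cite{Thouless},
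\begin{equation}\label{minmax}
\frac1{\omega_j}=\max_{\dim Y=j}\ \min_{0\ne(u,w)\in Y}\
\frac{2\ip uw}{\ip u{L_+u}+\ip w{L_-w}},\qquad
Y\subset(X\cap\mathcal S_P\cap\psi^\perp)^2 .
\end{equation}
This is the max-min principle for the numerator, which is a compact form relative to the denominator.

\subsection{The ground state as a mixture of Gaussians}

\begin{lemma}\label{mix}
There is an absolutely continuous measure $\nu\ge0$ on $\Omega=\{A:A_i\ge\gamma_i/2\}$ such that
\[
\psi=\int g_A\,\dd\nu(A),\qquad \int\ee^{c|A|}\,\dd\nu(A)<\infty .
\]
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the closure in $X$ of the finite sums of $g_A$, $A\in\Omega$, with nonnegative coefficients. Direct substitution shows that $\ee^{-tH_0}g_B=k_t(B)\,g_{\Phi_t(B)}$ with $k_t>0$, where $\Phi_t$ is the flow of
\[
\dot A_i=\gamma_i^2-4A_i^2 .
\]
This flow preserves $\Omega$. Products of Gaussians are Gaussians, and $(H_0+b)^{-1}=\int_0^\infty\ee^{-bt}\ee^{-tH_0}\dd t$ for $b>-E_0$. Hence $(H_0+b)^{-1}\phi$ and $(H_0+b)^{-1}\phi^3$ belong to $\mathcal K$ whenever $\phi$ does.

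\emph{The branch stays in $\mathcal K$.} It starts there at $\kappa=0$. Suppose that it lies in $\mathcal K$ at a coupling close to $\kappa$. The convex cone $\mathcal K$ is weakly closed, so $E$ has a minimizer $\phi$ among the normalized elements of $\mathcal K\cap\mathcal B$. The nearby ground state is a competitor, so by (\ref{local}) $\phi$ is interior to $\mathcal B$. Consequently $\ip{R_\phi}f\ge0$ for all $f\in\mathcal K$. With $b=|\mu_\phi|$ take
\[
f=(H_0+b)^{-1}\big[(b+\mu_\phi)\phi+\kappa\phi^3\big]=\phi-(H_0+b)^{-1}R_\phi .
\]
Since $\ip{R_\phi}\phi=0$, we get $\ip{R_\phi}{(H_0+b)^{-1}R_\phi}\le0$. So $R_\phi=0$, and $\phi=\psi$ by (\ref{local}). The admissible step in the coupling is uniform on compact intervals, so finitely many steps reach any $\kappa<\kappa_c$.

\emph{The measure.} The sums approximating $\psi$ are Laplace transforms of positive measures, and a subsequence converges almost everywhere. The continuity theorem for Laplace transforms gives $\nu$. By elliptic regularity $\psi$ is real analytic \cite{Morrey}. On a line on which all $s_i=t^2$ it is an even analytic function of $t$. Thus $\int\ee^{-|A|t^2}\dd\nu$ is analytic in $t^2$ at zero. It follows that $\int|A|^n\dd\nu\le C^{n+1}n!$, which gives the exponential moment.

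\emph{Absolute continuity.} We have $\psi=\kappa(H_0-\mu)^{-1}\psi^3$. By uniqueness of Laplace transforms, $\nu$ is the image of
\begin{equation}\label{self}
\kappa\,\ee^{\mu t}k_t(B)\,\dd t\,\dd\nu^{*3}(B)
\quad\text{under}\quad (t,B)\mapsto\Phi_t(B),
\end{equation}
where $\nu^{*3}=\nu*\nu*\nu$ is carried by $B_i\ge3\gamma_i/2$. So $\nu^{*3}$ is a superposition, over $B^1,B^2,B^3$, of images of absolutely continuous measures under the analytic maps
\[
(t_1,t_2,t_3)\mapsto\Phi_{t_1}(B^1)+\Phi_{t_2}(B^2)+\Phi_{t_3}(B^3).
\]
For such $B$ one has $\Phi_t(B)_i=\frac{\gamma_i}2\coth(2\gamma_it+\text{const})$. Its time derivative is asymptotic to a nonzero multiple of $\ee^{-4\gamma_it}$.

Put $t_j=jT$ in the $d\times d$ determinant of derivatives with respect to $t_1,\dots,t_d$. The $\gamma_i$ are distinct, so by the rearrangement inequality a single permutation dominates as $T\to\infty$. The map therefore has rank $d$ somewhere, and by analyticity almost everywhere. Hence $\nu^{*3}$ is absolutely continuous. Each $\Phi_t$ is a diffeomorphism onto its image, so (\ref{self}) shows that $\nu$ is too.
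\end{proof}

The Fourier transform of $g_A$ is at most $C\ee^{-|\xi|^2/4|A|}$ for $A\in\Omega$. The lemma therefore gives
\begin{equation}\label{decay}
0<\psi\le C\ee^{-cr^2},\qquad 0<\hat\psi\le C\ee^{-c|\xi|}.
\end{equation}

\subsection{Oscillator expansion of the modes}

Each sector has an orthogonal basis of eigenfunctions of $H_0$, given in terms of Laguerre polynomials by
\[
h_\alpha^P=P\,g_{\gamma/2}\prod_iL^{(l_i+n_i/2-1)}_{\alpha_i}(\gamma_is_i),\qquad\alpha\in\mathbb N_0^d .
\]
Their eigenvalues are comparable to $1+|\alpha|$. Their norms in $L^2$ and $X$ are bounded above and below by fixed powers of $1+|\alpha|$. The Laguerre generating function gives
\begin{equation}\label{gen}
Pg_A=\Gamma_P(q)\sum_\alpha q^\alpha h^P_\alpha,\qquad
q_i=\frac{2A_i-\gamma_i}{2A_i+\gamma_i},\qquad
\Gamma_P(q)=\prod_i(1-q_i)^{l_i+n_i/2}.
\end{equation}
Positive widths correspond to $q\in(-1,1)^d$.

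\begin{lemma}\label{reg}
There is $\tau>0$ such that $\ee^{\tau\sqrt{H_0}}u$ and $\ee^{\tau\sqrt{H_0}}w$ lie in $L^2$ for every solution of (\ref{BDG}). This includes $(u,w)=(0,\psi)$.
\end{lemma}

\begin{proof}
We conjugate in the manner of Combes and Thomas \cite{CT}. Let $W=\exp(\tau\min(\sqrt{H_0},Z))$ with $\tau\le1$. A coordinate $x$ is the sum of two ladder operators. At oscillator energy $\lambda$ their matrix elements are $O(\sqrt\lambda)$, while neighbouring eigenvalues of $W$ have ratio $1+O(\tau/\sqrt\lambda)$. Hence $\|WxW^{-1}-x\|\le C\tau$, uniformly in $Z$, and so
\[
\|W\ee^{\ii\xi\cdot\bm r}W^{-1}\|\le\ee^{C\tau|\xi|}.
\]
By (\ref{decay}), $W\psi^2W^{-1}$ is uniformly bounded for small $\tau$. Then (\ref{BDG}) gives
\[
\|H_0Wu\|+\|H_0Ww\|\le C(\|Wu\|+\|Ww\|).
\]
For every $\lambda>0$ we also have $\|Wu\|\le\ee^{\tau\sqrt\lambda}\|u\|+\lambda^{-1}\|H_0Wu\|$, and likewise for $w$. Choose $\lambda=2C$, absorb the last terms, and let $Z\to\infty$.
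\end{proof}

\section{Coupled Gaussian wave packets}

\subsection{The Jacobian and its eigenvalues}

The variational ansatz is
\begin{equation}\label{ansatz}
\Psi=\sum_PP\sum_{k=1}^Nb_P^k(t)\,\ee^{-A^k(t)\cdot s},\qquad
b_P^k\in\mathbb C,\quad A^k\in\mathbb C^d,\quad \operatorname{Re}A_i^k>0 .
\end{equation}
Here $P$ runs over any finite set of sectors that contains $1$. This is the ansatz of \cite{KCMW,KMW12,KMW13} without its redundant parameters. In particular, the displacements along $z$ used there give the same linearization as the amplitudes with $P=z$.

We call $\phi$ a \emph{positive fixed point} if it is a normalized stationary solution of the variational equations of the form
\[
\phi=\sum_{k=1}^Nb^kg_{A^k},\qquad b^k>0,\qquad A^k\in(0,\infty)^d\ \text{distinct}.
\]
Let $V$ be the real span of its Gaussians. The tangent space at $\phi$ is the complexification of
\[
T=T_1\oplus\bigoplus_{P\ne1}PV,\qquad T_1=V+\sum_is_iV .
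\]
Let $\partial_j$ denote derivatives with respect to the parameters $\lambda_j$ of (\ref{ansatz}). In the frame rotating with $\mu_\phi$, the equations of motion are
\[
\ii\sum_k\ip{\partial_j\Psi}{\partial_k\Psi}\dot\lambda_k
=\ip{\partial_j\Psi}{(H_0-\mu_\phi-\kappa|\Psi|^2)\Psi}.
\]
At $\phi$ the functions $\partial_j\Psi$ are linearly independent, so the equations are regular. Stationarity means $R_\phi\perp T$. Linearizing with $\delta\Psi=u+\ii w$, $u,w\in T$, gives
\begin{equation}\label{jac}
\dot u=M_-w,\qquad\dot w=-M_+u,\qquad
\ip v{M_\pm v'}=\ip v{L_\pm^\phi v'}\pm Q(v,v').
\end{equation}
The curvature term (cf.\ \cite{Hackl}) is defined by $Q(\partial_j\Psi,\partial_k\Psi)=\ip{\partial_j\partial_k\Psi}{R_\phi}$. The system (\ref{jac}) is the Jacobian, written on $T\times T$.

The derivative of $Pg_{A^k}$ with respect to any parameter is zero or $-s_iPg_{A^k}$. This function lies in $T$ if $P=1$, and in a different sector from $R_\phi$ otherwise. Therefore
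\begin{equation}\label{flat}
Q(v,\cdot)=0\qquad\text{for }v\in PV\text{ and every }P\text{, including }P=1 .
\end{equation}
So the Jacobian has one block for each sector, and only the symmetric block contains $Q$.

In that block $M_-\phi=0$. As for (\ref{BDG}), we remove the double zero eigenvalue belonging to phase and norm by compressing $M_\pm$ to $T_1\cap\phi^\perp$. Solutions of $M_+u=\omega w$, $M_-w=\omega u$ with $\omega\neq0$ correspond to eigenvalues $\pm\ii\omega$. If the widths are held fixed and only the amplitudes evolve, $T_1$ is replaced by $V$ and $Q$ disappears. We call the result the \emph{amplitude block}.

The error of a fixed point is measured by
\[
\eps=\|\phi-\psi\|_X,\qquad \ell=\log(1/\eps),\qquad\eta=\ee^{-c\sqrt\ell}.
\]
By (\ref{local}), $\eps^2$ is comparable to the error of the mean-field energy.

\begin{theorem}\label{T1}
Fix a sector $P$ and an index $j$. Let $\phi$ be any positive fixed point with sufficiently small $\eps$. If $P\ne1$, the eigenvalues of the corresponding block of the Jacobian are purely imaginary, $\pm\ii\omega_1^\phi,\pm\ii\omega_2^\phi,\dots$ with $0<\omega_1^\phi\le\omega_2^\phi\le\dots$. There are at least $j$ such pairs, and
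\[
|\omega_j^\phi-\omega_j|\le C\exp\big(-c\sqrt{\log(1/\eps)}\big).
\]
For $P=1$ the same holds for the amplitude block, apart from its double zero eigenvalue.
\end{theorem}

The frequencies are matched in order, so in these blocks none is missed and none is spurious. The second theorem shows that such fixed points exist. It also treats the full symmetric block, which contains the mode responsible for collapse.

\begin{theorem}\label{T2}
For every sufficiently large $N$ there is a positive fixed point $\phi$ with at most $N$ Gaussians and
\[
\eps\le C\exp(-cN^{1/d}/\log N)
\]
that has the following property. Let $\omega>0$ be a Bogoliubov frequency of multiplicity $k$ in any sector, including $P=1$. For large $N$, the corresponding block of the full Jacobian, with all widths time dependent, has at least $k$ purely imaginary eigenvalues $\ii\omega'$, counted with multiplicity, such that
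\begin{equation}\label{rate}
|\omega'-\omega|\le C\exp\Big(-c\,\frac{N^{1/(2d)}}{\sqrt{\log N}}\Big).
\end{equation}
\end{theorem}

\subsection{Fixed points}

\begin{lemma}\label{fix}
For all $N\ge N_0$, the energy has a minimizer $\phi_N$ among the normalized sums in $\mathcal B$ of at most $N$ Gaussians with positive amplitudes and widths. It is a positive fixed point with exactly $N$ Gaussians, and
\[
0<\delta_N:=E(\phi_N)-E(\psi)\le C\exp(-cN^{1/d}/\log N).
\]
\end{lemma}

\begin{proof}
We first construct a trial function by quadrature, as is customary for Gaussian expansions \cite{Kutzelnigg,Braess}. Let $L$ be a large integer. The part of $\int g_A\dd\nu$ outside the box $\gamma_i/2\le A_i\le L$ has $X$-norm at most $C\ee^{-cL}$.

As a function of $y_i=\log A_i$, the vector $g_A$ is holomorphic for $|\operatorname{Im}y_i|<\pi/2$. The box has sides $O(\log L)$ in these variables. On its Bernstein polyellipse with parameter $1+c/\log L$ we have $\|g_A\|_X\le CL$. Chebyshev expansion therefore approximates $g_A$ on the box, with error $C\ee^{-cL/\log L}$, by a polynomial of degree at most $L$ in each $y_i$.

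By Tchakaloff's theorem \cite{Tchakaloff}, a positive measure on a compact set has a cubature with positive weights that is exact on these polynomials and has at most $(L+1)^d$ nodes in the set. Apply it to $\nu$ on the box with $L=\lfloor N^{1/d}\rfloor-1$, and normalize. By (\ref{local}) the resulting sum has energy error at most $C\exp(-cN^{1/d}/\log N)$.

Next we show that the minimum is attained. For any two Gaussians, $\ip{g_A}{H_0g_B}>0$. So each term of a positive sum in $\mathcal B$ is bounded in $X$. Moreover,
\begin{equation}\label{lam}
\lambda(A):=\frac{\|g_A\|_X^2}{\|g_A\|^2}=\sum_in_i\Big(A_i+\frac{\gamma_i^2}{4A_i}\Big).
\end{equation}
A term whose widths leave every compact subset of $(0,\infty)^d$ thus tends to zero in $L^2$. The admissible set is therefore weakly compact, and a minimizer $\phi=\phi_N$ exists. For large $N$ it is interior to $\mathcal B$, by the trial function and (\ref{local}).

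We have $\phi\ne\psi$, because $\nu$ is not finitely supported. Suppose that $\phi$ had fewer than $N$ distinct Gaussians with nonzero amplitude. We could then add any further Gaussian, so $\ip{R_\phi}{g_A}\ge0$ for all $A$. Lemma~\ref{mix} would give $\ip{R_\phi}{\phi-\psi}\le0$, contradicting (\ref{local}). Hence all real variations of the parameters are allowed, and $R_\phi\perp T_1$. Orthogonality to the other sectors follows from symmetry.
\end{proof}

\subsection{Completeness of the optimized widths}

The next lemma is the central step. It says that a positive sum cannot approximate $\psi$ unless its Gaussians also approximate every excitation.

We use the following propagation of smallness \cite{Vessella}, in the form of \cite[Theorem 4]{AEWZ}. Let $f$ be real analytic on a ball $B_{2R}\subset\mathbb R^d$, with $|\partial^\alpha f|\le M|\alpha|!\,(\varrho R)^{-|\alpha|}$ for some $0<\varrho\le1$. If $S\subset B_R$ has positive measure, then
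\begin{equation}\label{small}
\sup_{B_R}|f|\le CM^{1-\theta}\Big(\frac1{|S|}\int_S|f|\Big)^\theta ,
\end{equation}
where $C$ and $\theta$ depend only on $d$, $\varrho$ and $|S|/|B_R|$.

\begin{lemma}\label{complete}
Let $\phi$ be any normalized finite sum of Gaussians with positive amplitudes and widths, and let $\eps$ be small. Then
\begin{equation}\label{hermite}
\operatorname{dist}_X(h_\alpha^P,PV)\le C^{1+|\alpha|}\eps^\theta\qquad\text{for all }\alpha .
\end{equation}
If $u\in\mathcal S_P$ and $\ee^{\tau\sqrt{H_0}}u\in L^2$, then $\operatorname{dist}_X(u,PV)\le C\eta$.
\end{lemma}

\begin{proof}
Transfer $\nu$ and $\sum_kb^k\delta_{A^k}$ to the cube $(-1,1)^d$ by $A\mapsto q$, and multiply them by $\Gamma_1(q)$. Call the resulting positive measures $m$ and $m_\phi$. By (\ref{gen}),
\[
\int q^\alpha\dd m=\frac{\ip{h^1_\alpha}\psi}{\|h^1_\alpha\|^2},
\]
and the same holds for $m_\phi$ and $\phi$. So both measures have mass at most $C$, and
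\begin{equation}\label{mom}
\Big|\int q^\alpha\,\dd(m-m_\phi)\Big|\le C\eps(1+|\alpha|)^C .
\end{equation}

Let $y$ be a unit vector in $X$ that is $X$-orthogonal to $PV$, and set
\[
f(q)=\sum_\alpha\ip y{h_\alpha^P}_X\,q^\alpha .
\]
The coefficients grow at most polynomially. Hence $f$ is holomorphic in the unit polydisc, and for a fixed integer $K$
\[
|f|+|\nabla f|\le C\prod_i(1-|q_i|)^{-K}.
\]
It is real on the cube, and by (\ref{gen}) it vanishes on the support of $m_\phi$. For $0\le\zeta\le1/2$ define
\[
G_\zeta(q)=f((1-\zeta)q)^2\prod_i(1-q_i^2)^{2K}.
\]
Then $|G_\zeta-G_0|\le C\zeta$ on the cube. The Taylor coefficients of $G_\zeta$, weighted by the factor $(1+|\alpha|)^C$ of (\ref{mom}), have absolute sum at most $C\zeta^{-C'}$. Since $\int G_0\,\dd m_\phi=0$, we obtain
\[
\int G_0\,\dd m=\int G_0\,\dd(m-m_\phi)\le C\zeta+C\eps\zeta^{-C'} .
\]
Choose $\zeta=\eps^{1/(1+C')}$. By Lemma~\ref{mix}, $m$ dominates a positive multiple of Lebesgue measure on a fixed compact subset $S$ of the cube with $|S|>0$. As $G_0\ge0$, we get $\int_Sf^2\le C\eps^\theta$.

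Apply (\ref{small}) on a small ball that meets $S$ in positive measure. Apply it again along a fixed finite chain of overlapping balls leading to $q=0$. This gives $|f|\le C\eps^\theta$ on a real neighbourhood of $0$. The two-constants theorem, used in one variable after another, extends this bound, with a smaller $\theta$, to a fixed complex polydisc about $0$. Cauchy's inequalities give $|\ip y{h^P_\alpha}_X|\le C^{1+|\alpha|}\eps^\theta$. The supremum over $y$ is (\ref{hermite}).

Finally, truncate the expansion of $u$ at $|\alpha|\le n$. This gives
\[
\operatorname{dist}_X(u,PV)\le C^{n+1}\eps^\theta+C\ee^{-c\sqrt n}.
\]
Take for $n$ the integer part of a small multiple of $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $U=PV\cap\phi^\perp$. By (\ref{flat}), the block in question is the compression of $L_\pm^\phi$ to $U$. As forms on $X$, the operators $L_\pm^\phi$ and $L_\pm$ differ by $O(\eps)$. The projection $\Pi$ on $\psi^\perp$ satisfies $\|\Pi v-v\|_X\le C\eps\|v\|$ for $v\in U$.

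It follows that $L_\pm^\phi$ are positive definite on $U$. So the eigenvalues are imaginary, and the $\omega_j^\phi$ are given by (\ref{minmax}) with $L_\pm^\phi$ and $Y\subset U^2$. Replacing $(u,w)$ by $(\Pi u,\Pi w)$ and $L_\pm^\phi$ by $L_\pm$ changes the quotient by $O(\eps)$. Hence
\[
1/\omega_j^\phi\le1/\omega_j+C\eps .
\]

Conversely, Lemmas~\ref{reg} and~\ref{complete} approximate the components of the first $j$ exact modes in $\psi^\perp$ by elements of $PV$, with error $C\eta$ in $X$. For $P=1$ we subtract the components along $\phi\in V$, which are also $O(\eta)$. The approximating pairs span a $j$-dimensional subspace of $U^2$ on which the quotient is at least $1/\omega_j-C\eta$. Thus $1/\omega_j^\phi\ge1/\omega_j-C\eta$.
\end{proof}

\section{Time-dependent widths}

It remains to treat the full symmetric block, where we have no estimate on the size of $Q$. We use only (\ref{flat}), the minimizing property of $\phi$, and a bound on the energies present in $T_1$.

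Given $N$, let $n$ minimize $n\delta_n$ over $N_0\le n\le N$, and take $\phi=\phi_n$. By Lemma~\ref{fix}, $n\to\infty$ as $N\to\infty$. For large $N$,
\begin{equation}\label{good}
\delta_n\le N\delta_N,\qquad\delta_{n-1}-\delta_n\ge\delta_n/n,\qquad n\le C\ell^{d+1}.
\end{equation}
The last inequality follows from the bound of Lemma~\ref{fix} for $\delta_n$, since $\delta_n$ is comparable to $\eps^2$. The first gives the bound on $\eps$ in Theorem~\ref{T2}. With Theorem~\ref{T1}, this proves (\ref{rate}) for $P\neq1$.

\subsection{Bounds on the widths}

\begin{lemma}\label{widths}
The widths of $\phi$ satisfy $\lambda(A^k)\le\ell^C$.
\end{lemma}

\begin{proof}
Write $t_k=b^kg_{A^k}$ and $\lambda_k=\lambda(A^k)$. Positivity gives $\|t_k\|\le1$.

\emph{Every term is needed.} If $\|t_k\|_X\le\eps$, then $\phi-t_k$, after normalization, is admissible with $n-1$ Gaussians. Since $\ip{R_\phi}{t_k}=0$, its energy is at most $E(\phi)+C\|t_k\|_X^2$. By (\ref{good}), in either case
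\begin{equation}\label{needed}
\|t_k\|_X\ge c\,\eps/\sqrt n .
\end{equation}

\emph{Extreme terms are small.} Let $L=C_1\ell^2$ and suppose $\lambda_k>L$. By (\ref{lam}), a fixed fraction of the norm of $t_k$ lies either in $r\ge c\sqrt L$ or, in momentum space, in $|\xi|\ge c\sqrt L$. We have $0\le t_k\le\phi$ and $0\le\hat t_k\le\hat\phi$. For large $C_1$, (\ref{decay}) therefore gives $\|t_k\|\le C\eps$. Consequently
\[
e_<=\sum_{\lambda_k\le L}t_k-\psi\qquad\text{satisfies}\qquad\|e_<\|\le Cn\eps .
\]

\emph{The other terms are smooth.} If $\lambda_k\le L$, then $|q_i|\le1-c/L$. By (\ref{gen}), the part of $H_0t_k$ above oscillator energy $Z$ has norm at most $CL^C\ee^{-cZ/L}$. By Lemma~\ref{reg}, the corresponding part of $H_0\psi$ has norm at most $C\ee^{-c\sqrt Z}$. Taking $Z=C_2L\ell$ with $C_2$ large, we find
\[
\|H_0e_<\|\le Z\|e_<\|+\eps\le\ell^C\eps .
\]

\emph{Conclusion.} Subtracting the GPE for $\psi$ gives $\|R_\phi-H_0(\phi-\psi)\|\le C\eps$. Let $\lambda_k>L$. We use $\ip{t_k}{R_\phi}=0$ and $\ip{t_k}{H_0t_j}\ge0$ to get
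\[
\|t_k\|_X^2\le\big(C\eps+\|H_0e_<\|\big)\|t_k\| .
\]
Thus $\lambda_k^{1/2}\|t_k\|_X\le\ell^C\eps$. Now (\ref{needed}) and (\ref{good}) give the claim.
\end{proof}

\begin{lemma}\label{inverse}
There is $\Lambda$ with $1\le\Lambda\le\ell^C$ such that $\|v\|_X^2\le\Lambda\|v\|^2$ for all $v\in T_1$.
\end{lemma}

\begin{proof}
The argument is of the type used in Tur\'an's power sum method \cite{Turan}. Fix all blocks except the $i$th, and write $v=f(s)$ with $s=s_i$. Put $s_0=1/\min_kA_i^k$ and $M=2n$. The shift by $s_0$, inserted for $z$ in the polynomial $\prod_k(z-z_k)^2$, annihilates $f$. Here $z_k=\exp(-A_i^ks_0)\le1/\ee$.

Interpolate $z^p$ at the zeros of this polynomial in Newton's form. The $j$th divided difference is at most $\binom pj\ee^{j-p}$, and the $j$th Newton polynomial has absolute coefficient sum at most $2^j$. For $p\ge C_0M^2$ this gives
\[
|f(s+ps_0)|\le(2\ee p)^M\ee^{-p}\max_{0\le j<M}|f(s+js_0)|
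\le\ee^{-p/2}\max_{0\le j<M}|f(s+js_0)| .
\]
Let $\beta=n_i/2-1$, so that $|\beta|\le1/2$. For $s\in[s_0,2s_0]$ and $j<M$ we have $(s+ps_0)^{\beta+1}\le Cp^2s_0(s+js_0)^\beta$. Square the previous estimate, integrate over this interval and sum over $p$. The region $s\ge(C_0M^2+1)s_0$ then contributes at most $Cs_0\int f^2s^\beta\dd s$ to $\int f^2s^{\beta+1}\dd s$. The remaining region contributes at most $CM^2s_0\int f^2s^\beta\dd s$. Hence
\[
\big\||\bm r_i|v\big\|^2\le Cn^2\,\|v\|^2/\min_kA_i^k .
\]
The Fourier transform maps $T_1$ to a space of the same form with widths $1/(4A_i^k)$. So also $\|\nabla_iv\|^2\le Cn^2\max_kA_i^k\,\|v\|^2$. Lemma~\ref{widths} completes the proof.
\end{proof}

\subsection{Eigenvalues of the symmetric block}

\begin{proof}[Proof of Theorem \ref{T2} for $P=1$]
Regard $M_\pm$ as symmetric operators on $U=T_1\cap\phi^\perp$ with the $L^2$ product. On $U$, the form $2M_+$ is the second variation of the normalized energy with respect to the real parameters. Since $\phi$ is a minimizer, and since $Q$ cancels in the sum $M_++M_-$,
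\begin{equation}\label{two}
M_+\ge0,\qquad\|M_++M_-\|\le C\Lambda .
\end{equation}
For $\omega'\in[\omega/2,2\omega]$ consider the symmetric operator
\[
D(\omega')=\begin{pmatrix}M_+&-\omega'\\-\omega'&M_-\end{pmatrix}
\quad\text{on }U\times U .
\]
Its null vectors are the Jacobian modes with frequency $\omega'$.

\emph{Approximate null vectors.} As in the proof of Theorem~\ref{T1}, approximate the $k$ exact modes of frequency $\omega$ by pairs in $(V\cap\phi^\perp)^2$, with error $C\eta$ in $X$. By (\ref{flat}), $Q$ does not act on these pairs. Their residuals, tested against $v\in U$, are therefore at most $C\eta\|v\|_X$. By Lemma~\ref{inverse}, $\|D(\omega)y\|\le\zeta\|y\|$ on a $k$-dimensional space, where $\zeta=C\eta\Lambda^{1/2}$. So $D(\omega)$ has at least $k$ eigenvalues in $[-\zeta,\zeta]$.

\emph{Small eigenvalues have nonzero slope.} Let $(u,w)$ be a unit eigenvector of $D(\omega')$ with eigenvalue $\sigma$, where $|\sigma|\le c_0\Lambda^{-4}$ and $c_0$ is small. Then
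\[
M_+u=\omega'w+\sigma u,\qquad M_+w=(M_++M_-)w-\omega'u-\sigma w .
\]
The identity $\ip w{M_+u}=\ip u{M_+w}$ becomes
\[
\omega'=\ip u{(M_++M_-)w}-2\sigma\ip uw .
\]
By (\ref{two}), $\|w\|\ge c/\Lambda$, and hence $\|M_+u\|\ge c/\Lambda$. The same two equations give $\|M_+^2u\|\le C\Lambda$. Because $M_+\ge0$, H\"older's inequality for its spectral measure yields
\[
\ip u{M_+u}\ge\frac{\|M_+u\|^3}{\|M_+^2u\|}\ge c\Lambda^{-4}.
\]
Since $\omega'\ip uw=\ip u{M_+u}-\sigma\|u\|^2$, we conclude that $\ip uw\ge c\Lambda^{-4}$.

\emph{Crossing.} By Rellich's theorem, the eigenvalues of $D(\omega')$ form analytic branches. Their slopes are
\[
\dd\sigma/\dd\omega'=-2\ip uw\le-c\Lambda^{-4}
\]
as long as $|\sigma|\le c_0\Lambda^{-4}$. Also $\zeta\Lambda^4\le C\ell^C\ee^{-c\sqrt\ell}\to0$. Each of the $k$ branches found above therefore vanishes within a distance $C\zeta\Lambda^4$ of $\omega$. Branches that vanish at the same point give independent null vectors. Inserting $\ell\ge cN^{1/d}/\log N$ proves (\ref{rate}).
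\end{proof}

We do not exclude additional eigenvalues in this block. They can, however, be recognized, because the amplitude block has none. Their eigenvectors also decouple from the physical modes. To see this, let $(u',w')$ be a unit solution of $M_+u'=\omega'w'$, $M_-w'=\omega'u'$, with $\omega'\in\mathbb C$. Pairing it with one of the approximate modes $(u,w)$ above gives
\[
|\omega'\mp\omega|\;\big|\ip u{w'}\pm\ip w{u'}\big|\le C\zeta .
\]
Both overlaps thus tend to zero if $\omega'$ stays away from $\pm\omega$.

\section{Monopolar interaction}

Theorems~\ref{T1} and~\ref{T2} remain true for a trapped condensate with an additional $1/r$ attraction. Replace $\kappa|\Psi|^2$ in (\ref{GPE}) by $\kappa(|\Psi|^2+\chi\,r^{-1}*|\Psi|^2)$, with fixed $\chi\ge0$. Then $L_-$ acquires the term $-\kappa\chi F$, where $F=r^{-1}*\psi^2$. The operator $L_+$ acquires this term and also $-2\kappa\chi\,\psi\,(r^{-1}*(\psi\,\cdot))$.

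The sectors are still invariant, and $L_+\le L_-$. By Hardy's inequality the nonlinearity is still a bounded cubic map from $X$ to $L^2$, and the interaction energy is weakly continuous. Only Lemmas~\ref{mix} and~\ref{reg} need additions.

In Lemma~\ref{mix}, the cone $\mathcal K$ is preserved because $r^{-1}=2\pi^{-1/2}\int_0^\infty\ee^{-t^2r^2}\dd t$ and convolutions of Gaussians are Gaussians. The pair $(\psi,F)$ solves an analytic elliptic system, so $\psi$ is analytic. The measure $\nu$ now dominates the image $\nu_1$ of (\ref{self}). The rank argument shows that $\nu_1^{*3}$ is absolutely continuous. As $\nu^{*3}\ge\nu_1^{*3}$, the measure $\nu$ has a nonzero absolutely continuous part. This is all that Lemmas~\ref{fix} and~\ref{complete} use.

In Lemma~\ref{reg}, $\hat F$ is proportional to $|\xi|^{-2}\widehat{\psi^2}$ and has an exponential moment. So $WFW^{-1}$ is uniformly bounded. The exchange operator is
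\[
\int\frac{\dd\bm y}{|\bm y|}\,\psi(\bm r)\psi(\bm r-\bm y)\,\ee^{-\bm y\cdot\nabla}.
\]
The product $g_A(\bm r)g_B(\bm r-\bm y)$ is a shifted $g_{A+B}$ with amplitude at most $\ee^{-c|\bm y|^2}$. After conjugation by $W$, multiplication by $\psi(\bm r)\psi(\bm r-\bm y)$ therefore has norm at most $C\ee^{-c|\bm y|^2}$. The ladder argument applies to momenta as well, so the conjugated translation has norm at most $\ee^{C\tau|\bm y|}$. The integral is uniformly bounded, as required.

\section{Conclusions and Outlook}

For attractive trapped condensates, the agreement found in \cite{KCMW} is the beginning of a convergent sequence of approximations. Every Bogoliubov frequency, in every symmetry sector, is a limit of Jacobian eigenvalues, and the error decays faster than any power of $N$. The restriction to the lowest modes is therefore due only to the small number of Gaussians used.

The reason is that the interaction spreads the ground state over a set of widths of positive measure. A positive Gaussian sum that is accurate for this state must resolve that set. By analyticity its Gaussians then resolve every other mode.

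The constants are not explicit. They are not claimed to be uniform in the mode number, or as $\kappa\to0$ or $\kappa\to\kappa_c$, and the rate is not claimed to be optimal. It remains open whether the full symmetric block can have additional eigenvalues. Repulsive and dipolar interactions are not covered, because they do not preserve the cone of positive mixtures. Self-trapped condensates are not covered either, because the proof uses the oscillator basis.

\end{document}
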